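\documentclass[11pt,a4paper,reqno,dvipsnames]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[An Elementary Proof of a High-Frequency Uncertainty Principle]{An Elementary Proof of the High-Frequency Uncertainty Principle for the Fourier-Bessel Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uncertainty Principle, Fourier-Bessel Transform, Lagrange Interpolation}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
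\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\begin{abstract}
Let $\alpha>-1/2$ and let $E\subset\R^+$ be relatively dense. Jaye and Sethi proved that
$$\|f\|_{L^2_\alpha(\R^+)}\le C\|f\|_{L^2_\alpha(E)}$$
whenever the Fourier-Bessel transform of $f$ is supported in $[R,R+1]$ and $R$ is large, with $C$ independent of $R$. Their proof depends on Kovrijkine's Logvinenko-Sereda theorem for several intervals, and hence on the Tur\'an-Nazarov inequality.

We give a short proof that uses no form of either result. They are replaced by a change of variables and Lagrange interpolation at nine points. The constant obtained is polynomial in the reciprocal of the density of $E$. The same interpolation handles bounded $R$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary answer to the following question.

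\begin{question}\label{ques}
Let $f\in L^2(\R^d)$ be radial, with $\widehat f$ supported in $\{R\le|\xi|\le R+1\}$. Must a relatively dense set of radii carry a proportion of the mass of $f$ that is bounded below independently of $f$ and $R$?
\end{question}

The problem for general functions, under a geometric control condition, was raised by Green, Jaye and Mitkovski \cite{gjm} in connection with work of Burq and Joly \cite{bj} on the damped wave equation. Jaye and Sethi \cite{js} showed that the answer to Question \ref{ques} is yes, and deduced decay rates for radial damped waves.

Their theorem is phrased in terms of the Fourier-Bessel transform. Fix $\alpha>-1/2$, let $J_\alpha$ be the Bessel function of the first kind, and put
$$j_\alpha(t)=\Gamma(\alpha+1)\Bigl(\frac2t\Bigr)^{\alpha}J_\alpha(t),\qquad d\mu_\alpha(x)=c_\alpha x^{2\alpha+1}\,dx,\qquad c_\alpha=\frac{2\pi^{\alpha+1}}{\Gamma(\alpha+1)}.$$
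Write $L^2_\alpha(E)=L^2(E,\mu_\alpha)$. The transform
$$\F_\alpha(f)(y)=\int_0^\infty f(x)\,j_\alpha(2\pi xy)\,d\mu_\alpha(x)$$
defines an isometry of $L^2_\alpha(\R^+)$ which is its own inverse. For $\alpha=\frac d2-1$ it is the Fourier transform of radial functions on $\R^d$. A measurable set $E\subset\R^+$ is \emph{relatively dense}, with constant $\gamma\in(0,1]$, if
\begin{equation}\label{dense}
\mu_\alpha(E\cap[r,r+1])\ge\gamma\,\mu_\alpha([r,r+1])\quad\text{for all }r\ge0.
\end{equation}

We prove the main theorem of \cite{js} in the following quantitative form.

\begin{tcolorbox}[colback=SeaGreen!10,colframe=SeaGreen!80,boxrule=0.5mm,left=2mm,right=2mm,boxsep=1mm,arc=1mm]
\begin{theorem}\label{thm1}
For each $\alpha>-1/2$ there is $C_\alpha>0$ with the following property. If $E$ satisfies \eqref{dense} and $R\ge C_\alpha\gamma^{-19}$, then every $f\in L^2_\alpha(\R^+)$ with $\supp\F_\alpha(f)\subset[R,R+1]$ satisfies
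$$\|f\|_{L^2_\alpha(\R^+)}\le C_\alpha\,\gamma^{-19/2}\,\|f\|_{L^2_\alpha(E)}.$$
\end{theorem}
\end{tcolorbox}

For $\alpha\ge0$, a bound independent of $R$ also appears in the earlier preprint of Wei, Duan and Xu \cite{wdx}. Both \cite{wdx} and \cite{js} begin by approximating the Bessel kernel by a cosine, and so do we. This step is routine. It produces a function $g$ whose ordinary Fourier transform is supported in the \emph{two} intervals $\pm[R,R+1]$, and the difficulty is to bound $g$ by its values on $E$ however far apart these intervals are. (The recent theorem of Zhao and Duan \cite{zd} for the Dunkl transform is also uniform in the position of the spectrum, but it concerns spectra concentrated around one point.) In \cite{js} the difficulty is met by quoting the following result.

\begin{theorem}[Kovrijkine \cite{k}]\label{thm-k}
Suppose $E\subset\R$ meets every unit interval in measure at least $\gamma>0$. If $g\in L^2(\R)$ and $\supp\widehat g$ lies in the union of two unit intervals, then, with an absolute constant $C$,
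$$\|g\|_{L^2(\R)}\le(C/\gamma)^{(C/\gamma)^2+3/2}\,\|g\|_{L^2(E)}.$$
\end{theorem}

Theorem \ref{thm-k} rests in turn on Nazarov's extension of Tur\'an's lemma to measurable sets \cite{n}. We use neither of these, nor the classical Logvinenko-Sereda theorem, nor Remez's inequality. Beyond calculus, the proof of Theorem \ref{thm1} needs only the Plancherel and inversion theorems and the leading term in the asymptotics of $J_\alpha$. It also replaces the superexponential dependence on $1/\gamma$ that comes from Theorem \ref{thm-k} by a power, which we have not tried to optimize.

Like the theorem of \cite{js}, Theorem \ref{thm1} concerns large $R$. The remaining values are covered by the next result, due to Ghobber and Jaming \cite{gj} for $\alpha\ge0$ and contained in the work of Zhao, Wei and Duan \cite{zwd} for $\alpha>-1/2$. It plays no part in the proof of Theorem \ref{thm1}. We include it because the same tools prove it quickly.

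\begin{tcolorbox}[colback=SeaGreen!10,colframe=SeaGreen!80,boxrule=0.5mm,left=2mm,right=2mm,boxsep=1mm,arc=1mm]
\begin{theorem}\label{thm2}
Let $\alpha>-1/2$ and $b>0$, and let $E$ satisfy \eqref{dense}. Then every $f\in L^2_\alpha(\R^+)$ with $\supp\F_\alpha(f)\subset[0,b]$ satisfies
$$\|f\|_{L^2_\alpha(\R^+)}\le C(\alpha,\gamma,b)\,\|f\|_{L^2_\alpha(E)}.$$
\end{theorem}
\end{tcolorbox}

With $b=C_\alpha\gamma^{-19}+1$, the two theorems give one constant, depending only on $\alpha$ and $\gamma$, for all intervals $[R,R+1]$ with $R\ge0$. We do not treat the further result of \cite{js} on unions of intervals for half-integer $\alpha$.

The idea behind Theorem \ref{thm1} is to write $g=\Re(e^{i\lambda x}H)$, with $\lambda$ comparable to $R$ and an amplitude $H$ whose frequencies lie in $[-\frac12,\frac12]$, and to control $H$ at just a few points. On a given interval, either $|H|$ is somewhere small compared with $\max|H'|$, or the argument of $e^{i\lambda x}H$ turns at a nearly constant speed, in which case $|g|$ is comparable to $|H|$ at most points. Either way we find one point at which $H$ is under control (Lemma \ref{lem-phase}). Nine well-separated points of this kind in each unit interval then control $H$ everywhere, by interpolation.

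The ingredients have precedents. For constant $H$, Lemma \ref{lem-phase} is essentially the estimate that Su, Sun and Yuan \cite[Lemma 4.2]{ssy} use to prove a resolvent bound. Interpolating at separated points selected by means of a measurable set is a standard device for sublevel set estimates; see \cite{ccw}. Approximating by polynomials on unit intervals and summing the errors by Bernstein's inequality goes back at least to \cite{k}. Marbach \cite[Section A.5]{m} proves the classical Logvinenko-Sereda theorem by a similar direct summation, without good and bad intervals. What we add is the observation that Lemma \ref{lem-phase} allows one to interpolate $H$ instead of $g$, so that exponential polynomials never arise.

\section{Proof of Theorem \ref{thm1}}

Throughout, $I_k=[k,k+1]$ for $k=0,1,2,\dots$, and $|S|$ is the Lebesgue measure of $S$. Constants implied by $\lesssim$ depend on $\alpha$ alone. The density condition enters only through the following proposition.

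\begin{proposition}\label{prop-split}
Let $E$ satisfy \eqref{dense}, let $n\ge1$ be an integer, and set $\eta=\frac{\gamma}{4n(\alpha+1)}$. For each $k$ there are closed intervals $Q_1,\dots,Q_n\subset[k+\eta,k+1]$, at mutual distances at least $\eta$, with $|E\cap Q_\ell|\ge\eta$ for every $\ell$.
\end{proposition}

\begin{proof}
Since $k+t\ge(k+1)t$ for $0\le t\le1$, condition \eqref{dense} gives
$$(k+1)^{2\alpha+1}|E\cap I_k|\ge\int_{E\cap I_k}x^{2\alpha+1}\,dx\ge\gamma\int_0^1(k+t)^{2\alpha+1}\,dt\ge\frac{\gamma\,(k+1)^{2\alpha+1}}{2\alpha+2}.$$
Thus $|E\cap I_k|\ge2n\eta$. Cut $I_k$ into $2n$ consecutive intervals that meet $E$ in equal measure. Each has length at least $\eta$, and we keep the second, the fourth, and so on.
\end{proof}

The next lemma is the source of the uniformity in $R$.

\begin{lemma}\label{lem-phase}
Let $Q$ be a closed interval of length at most $1$, and let $S\subset Q$ have measure at least $\eta>0$. If $H\in C^1(Q)$ is complex-valued, $\lambda\ge\pi$, and $g(x)=\Re(e^{i\lambda x}H(x))$, then
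$$\min_Q|H|\le15\,\eta^{-3/2}\|g\|_{L^2(S)}+\frac2\lambda\max_Q|H'|.$$
\end{lemma}

\begin{proof}
We may assume that $\min_Q|H|>\frac2\lambda\max_Q|H'|$. Then $H$ does not vanish, so $e^{i\lambda x}H=|H|e^{i\phi}$ for a real $\phi\in C^1(Q)$, and
$$g=|H|\cos\phi,\qquad\phi'=\lambda+\Im\frac{H'}{H}\in\Bigl[\frac\lambda2,\frac{3\lambda}2\Bigr].$$
Hence $\phi(Q)$ is covered by at most $\frac{3\lambda}{2\pi}+1\le\frac{5\lambda}{2\pi}$ intervals of length $\pi$. For $0<\ep\le1$, the set $\{|\cos|<\ep\}$ meets each of them in measure $2\arcsin\ep\le\pi\ep$. Changing variables,
$$|\{x\in Q:|\cos\phi(x)|<\ep\}|\le\frac2\lambda\cdot\frac{5\lambda}{2\pi}\cdot\pi\ep=5\ep.$$
With $\ep=\eta/10$, this shows that $|g|\ge\frac\eta{10}\min_Q|H|$ on a subset of $S$ of measure at least $\eta/2$. Therefore $\|g\|_{L^2(S)}^2\ge\frac{\eta^3}{200}\min_Q|H|^2$.
\end{proof}

We also need two familiar bounds for the maximum of a function.

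\begin{lemma}\label{lem-interp}
Let $F$ be a smooth complex-valued function on a closed interval $I$ of length $1$, and let $x_1,\dots,x_n\in I$ be at mutual distances at least $\eta>0$. Then
\begin{align}
\max_I|F|&\le\eta^{1-n}\sum_{\ell=1}^n|F(x_\ell)|+\frac1{n!}\max_I|F^{(n)}|,\label{lagrange}\\
\max_I|F|&\le\|F\|_{L^2(I)}+\|F'\|_{L^2(I)}.\label{sobolev}
\end{align}
\end{lemma}

\begin{proof}
Replacing $F$ by $\Re(cF)$ for a suitable constant with $|c|=1$, we may take $F$ real. By Lagrange's formula with remainder, for each $x\in I$ there is $\xi\in I$ with
$$F(x)=\sum_{\ell=1}^nF(x_\ell)\prod_{p\ne\ell}\frac{x-x_p}{x_\ell-x_p}+\frac{F^{(n)}(\xi)}{n!}\prod_{p=1}^n(x-x_p).$$
This gives \eqref{lagrange}, while \eqref{sobolev} follows from $\max_I|F|\le\min_I|F|+\int_I|F'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $j_\alpha$ is real, the real and imaginary parts of $f$ can be treated separately. So let $f$ be real, with $\|f\|_{L^2_\alpha(\R^+)}=1$, and put
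$$u(x)=\sqrt{c_\alpha}\,x^{\alpha+1/2}f(x),\qquad h(y)=\sqrt{c_\alpha}\,y^{\alpha+1/2}\F_\alpha(f)(y).$$
Then $h$ is real and supported in $[R,R+1]$, with $\|h\|_{L^1}\le\|h\|_{L^2}=1$. The inversion formula reads
$$u(x)=\int_R^{R+1}K(xy)h(y)\,dy,\qquad K(t)=2\pi\sqrt t\,J_\alpha(2\pi t).$$
The kernel $K$ is bounded on $(0,1]$, and $K(t)=2\cos(2\pi t-\delta)+O(1/t)$ for $t\ge1$, where $\delta=(2\alpha+1)\pi/4$ \cite[\S7.21]{w}. So the function
$$g(x)=2\int_R^{R+1}\cos(2\pi xy-\delta)\,h(y)\,dy$$
satisfies $|u(x)-g(x)|\lesssim(1+Rx)^{-1}$ for $x>0$, and consequently
\begin{equation}\label{compare}
\|g\|_{L^2(E)}\lesssim\|f\|_{L^2_\alpha(E)}+R^{-1/2}.
\end{equation}

We have $g=\Re(e^{i\lambda x}H)$, where
$$\lambda=(2R+1)\pi,\qquad H(x)=2e^{-i\delta}\int_{-1/2}^{1/2}h\bigl(R+\tfrac12+s\bigr)e^{2\pi ixs}\,ds.$$
Because $h$ is real, each $|H^{(m)}|$ is even. Plancherel's theorem therefore gives $\|H\|_{L^2(\R^+)}=\sqrt2$ and $\|H^{(m)}\|_{L^2(\R^+)}\le\sqrt2\,\pi^m$. By \eqref{sobolev},
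\begin{equation}\label{bernstein}
\Bigl(\sum_{k\ge0}\max_{I_k}|H^{(m)}|^2\Bigr)^{1/2}\le\sqrt2\,(1+\pi)\pi^m.
\end{equation}

Now fix $k$, and take $\eta$ and $Q_1,\dots,Q_9$ from Proposition \ref{prop-split} with $n=9$. Let $x_\ell$ be a point where $|H|$ attains its minimum on $Q_\ell$. Apply \eqref{lagrange} to $H$ at these points, and bound each $|H(x_\ell)|$ by Lemma \ref{lem-phase} with $S=E\cap Q_\ell$. The result is
$$\|H\|_{L^2(I_k)}\le\frac{135}{\eta^{19/2}}\|g\|_{L^2(E\cap I_k)}+\frac{18}{\eta^8\lambda}\max_{I_k}|H'|+\frac1{9!}\max_{I_k}|H^{(9)}|.$$
Taking $\ell^2$ norms in $k$ and using \eqref{bernstein}, we find
$$\sqrt2\le\frac{135}{\eta^{19/2}}\|g\|_{L^2(E)}+\sqrt2\,\frac{18(1+\pi)\pi}{\eta^8\lambda}+\sqrt2\,\frac{(1+\pi)\pi^9}{9!}.$$
Since $(1+\pi)\pi^9<150000<9!/2$, the last term can be absorbed on the left. As $\eta=\frac{\gamma}{36(\alpha+1)}$, it follows from \eqref{compare} that
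$$1\lesssim\gamma^{-19/2}\|f\|_{L^2_\alpha(E)}+\gamma^{-19/2}R^{-1/2}+\gamma^{-8}R^{-1}.$$
If $R\ge C_\alpha\gamma^{-19}$ with $C_\alpha$ large enough, the last two terms can be absorbed as well. This leaves $1\lesssim\gamma^{-19/2}\|f\|_{L^2_\alpha(E)}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

At bounded frequencies there is no oscillation to remove, and we interpolate $f$ itself.

\begin{proof}[Proof of Theorem \ref{thm2}]
Extend $f$ evenly to $\R$. By Poisson's integral \cite[\S3.3]{w}, $j_\alpha(t)$ is a constant multiple of $\int_{-1}^1e^{its}(1-s^2)^{\alpha-1/2}\,ds$. The inversion formula thus exhibits $f$ as the Fourier transform of a finite complex measure on $[-b,b]$. In particular $f$ is bounded and smooth, and $f^{(m+1)}=\psi'*f^{(m)}$ for all $m\ge0$, where $\psi$ is a fixed Schwartz function with $\widehat\psi=1$ on $[-b,b]$.

Put $w(x)=(1+|x|)^{\alpha+1/2}$, and let
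$$A=\|wf\|_{L^2(\R^+)},\qquad B=\|w\psi'\|_{L^1(\R)}.$$
Here $A$ is finite, since $f$ is bounded and lies in $L^2_\alpha(\R^+)$, and $B$ depends only on $\alpha$ and $b$. As $w(x)\le w(y)w(x-y)$ and each $|f^{(m)}|$ is even, Young's inequality and induction give
\begin{equation}\label{weighted}
\|wf^{(m)}\|_{L^2(\R^+)}\le B^mA.
\end{equation}

Let $n\ge1$, to be chosen below. Fix $k$, take $\eta$ and $Q_1,\dots,Q_n$ from Proposition \ref{prop-split}, and let $x_\ell$ minimize $|f|$ on $Q_\ell$. On $Q_\ell$ we have $x\ge k+\eta\ge\eta(k+1)$. Hence $\mu_\alpha(E\cap Q_\ell)\ge c_\alpha\eta^{2\alpha+2}w(k)^2$, and so
$$w(k)|f(x_\ell)|\lesssim\eta^{-\alpha-1}\|f\|_{L^2_\alpha(E\cap I_k)}.$$
Since $w(k)\le w\lesssim w(k)$ on $I_k$, the two bounds of Lemma \ref{lem-interp} yield
$$\|wf\|_{L^2(I_k)}\lesssim n\eta^{-n-\alpha}\|f\|_{L^2_\alpha(E\cap I_k)}+\frac{\|wf^{(n)}\|_{L^2(I_k)}+\|wf^{(n+1)}\|_{L^2(I_k)}}{n!}.$$
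Taking $\ell^2$ norms in $k$ and using \eqref{weighted},
$$A\lesssim n\eta^{-n-\alpha}\|f\|_{L^2_\alpha(E)}+\frac{(1+B)B^n}{n!}\,A.$$
The implied constant is independent of $n$, so the last term can be absorbed once $n=n(\alpha,b)$ is large. Since $\|f\|_{L^2_\alpha(\R^+)}\le\sqrt{c_\alpha}\,A$, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} N. Burq and R. Joly, \emph{Exponential decay for the damped wave equation in unbounded domains}, Commun. Contemp. Math. \textbf{18} (2016), no.~6, 1650012.

\bibitem{ccw} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{gj} S. Ghobber and P. Jaming, \emph{The Logvinenko-Sereda theorem for the Fourier-Bessel transform}, Integral Transforms Spec. Funct. \textbf{24} (2013), 470--484.

\bibitem{gjm} W. Green, B. Jaye and M. Mitkovski, \emph{Uncertainty principles associated to sets satisfying the geometric control condition}, J. Geom. Anal. \textbf{32} (2022), Paper No.~80.

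\bibitem{js} B. Jaye and R. Sethi, \emph{A high-frequency uncertainty principle for the Fourier-Bessel transform}, arXiv:2509.25500 (2025).

\bibitem{k} O. Kovrijkine, \emph{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem{m} F. Marbach, \emph{Time-iteration methods for controllability}, arXiv:2602.19272 (2026).

\bibitem{n} F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\bibitem{ssy} P. Su, C. Sun and X. Yuan, \emph{Quantitative observability for one-dimensional Schr\"odinger equations with potentials}, arXiv:2309.00963 (2023).

\bibitem{w} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{wdx} L. Wei, Z. Duan and H. Xu, \emph{Uncertainty principle and geometric condition for the observability of Schr\"odinger equations}, arXiv:2307.09592 (2023).

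\bibitem{zd} X. Zhao and Z. Duan, \emph{Center-uniform uncertainty for the Dunkl transform and a fractal uncertainty principle}, arXiv:2611.38829 (2026).

\bibitem{zwd} X. Zhao, L. Wei and Z. Duan, \emph{Observability inequalities and the Logvinenko-Sereda theorem for the Dunkl transform}, arXiv:2609.28993 (2026).

\end{thebibliography}

\end{document}
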